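\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Uniqueness by splitting the source term]{A short proof of uniqueness for supercritical semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a supercritical semilinear Dirichlet problem in a star-shaped domain has at most one bounded nonnegative solution when its parameter is small. The source term is cut at a fixed level of the solution, and Rellich's identity is applied to the potential of the upper part. This shows directly that the level is never exceeded, and a contraction estimate concludes. Neither a minimal solution nor a derivative of the nonlinearity is needed. The same inequality yields the uniqueness results of J.~Dolbeault and R.~Sta\'nczy for additive and non-local problems. In each case the assumptions are weakened.
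\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^d$, $d\ge3$, with boundary of class $C^{2,\gamma}$ and outer normal $\nu$. We suppose that it is star-shaped with respect to the origin, so that $x\cdot\nu\ge0$ on $\partial\Omega$. Solutions are always taken in $L^\infty\cap H^1_0(\Omega)$. With the terminology of \cite{DS}, we study the \emph{multiplicative} problem
\begin{equation}\label{ML}
\Delta u+\lambda\,f(u)=0\;,
\end{equation}
the \emph{additive} problem
\begin{equation}\label{AL}
\Delta u+f(u+\mu)=0\;,
\end{equation}
and their \emph{non-local} versions
\begin{gather}
\Delta u+\kappa\,\frac{f(u)}{\int_\Omega f(u)\,dx}=0\;,\label{MN}\\
\Delta u+f(u+\mu)=0\;,\quad\int_\Omega f(u+\mu)\,dx=M\;.\label{AN}
\end{gather}
In \eqref{AN} the mass $M$ is given and $\mu$ is unknown. The nonlinearity is called \emph{supercritical} if it is positive for large arguments and $F(s):=\int_0^sf(t)\,dt$ satisfies
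\begin{equation}\label{Sc}
\limsup_{s\to\infty}\frac{F(s)}{s\,f(s)}<\frac{d-2}{2\,d}\;.
\end{equation}
Our main purpose is a simpler proof of \cite[Theorem 3]{DS}, which asserts uniqueness in \eqref{ML} for such an $f$ and small $\lambda>0$.

Two solutions which stay below a fixed level $K$ coincide when $\lambda$ is small, so the whole problem is to exclude the set $\{u>K\}$. One would like to use the identity of Rellich and Poho\v{z}aev \cite{Re,Po} on this set, but it need not be star-shaped. Instead we keep the domain $\Omega$ and restrict the \emph{source term} to $\{u>K\}$. The discarded part of the source is $O(\lambda)$ in $L^\infty$, however large $u$ may be, and its effect is controlled by linear theory.

\medskip
Section~\ref{Sec:Mult} deals with \eqref{ML} and \eqref{MN}. The proof of the main result consists of Lemma~\ref{Lem:Split} and the two steps of Theorem~\ref{Thm:Main}. Section~\ref{Sec:Add} applies the same lemma to \eqref{AL} and \eqref{AN}. All four uniqueness statements of \cite{DS} are recovered. The non-existence results of that paper are not revisited.

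\medskip
Let us place the argument among earlier works. Uniqueness for small $\lambda$ goes back to J.~McGough \cite{McG}, K.~Schmitt \cite{Schm} and R.~Schaaf \cite{Scha}, who also allows some domains that are not star-shaped. According to \cite{DS}, the method was known as well to F.~Mignot and J.-P.~Puel, and to X.~Cabr\'e and P.~Majer. Related results were later obtained for a singular nonlinearity \cite{EG} and for the square root of the Laplacian \cite{CF}. Condition \eqref{Sc} also underlies the bounds of \cite{FZ} for solutions of finite Morse index in convex domains.

The shortest proof that we know of is the one in \cite{DS}, which streamlines \cite{Schm,Scha}. It starts from a branch of minimal solutions $u_\lambda$, small in $C^1$, and writes Poho\v{z}aev's identity for the non-autonomous equation solved by $u-u_\lambda\ge0$. A combination of Taylor remainders of $F$ and $f$ is then bounded by a multiple of $(u-u_\lambda)^2$, uniformly in $u_\lambda$ and separately for small and large differences. The energy identity and Poincar\'e's inequality finish the proof. In the argument below, the minimal branch, the ordering of solutions, the Taylor remainders and Poincar\'e's inequality all disappear, and the growth condition is used just as it is stated.

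We owe to these works the idea of applying Rellich's identity to the solution minus a function which is small in $C^1$. Splitting a solution by splitting its source is a classical device in regularity theory, see for instance \cite{BM}. What seems to be new is their combination in Lemma~\ref{Lem:Split}.

\section{The multiplicative case}\label{Sec:Mult}

\subsection{The local bifurcation problem}

We write
\[
a:=\frac{d-2}2\;,\quad\D u:=x\cdot\nabla u+a\,u\;,\quad\|h\|_*:=\Big(\frac1{|\Omega|}\int_\Omega|h|^{2d}\,dx\Big)^{\frac1{2d}}\le\|h\|_\infty\;,
\]
and denote by $T$ the inverse of $-\Delta$ with Dirichlet conditions. Two facts about $T$ are needed. First, if $h\in L^\infty(\Omega)$, then $Th\in W^{2,2d}(\Omega)\subset C^1(\overline\Omega)$ and
\begin{equation}\label{Lin}
\|Th\|_\infty+\|\D\,Th\|_\infty\le C_\Omega\,\|h\|_*\;,
\end{equation}
where $C_\Omega$ depends only on $\Omega$. This is the usual $L^p$ estimate followed by Morrey's embedding \cite[Theorem 9.15, Lemma 9.17, Theorem 7.26]{GT}. Second, $v=Th$ satisfies \emph{Rellich's identity}
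\begin{equation}\label{Rel}
\int_\Omega h\,\D v\,dx=-\frac12\int_{\partial\Omega}|\nabla v|^2\,(x\cdot\nu)\,d\sigma\le0\;,
\end{equation}
which is obtained by integrating $\Delta v\,\D v=\operatorname{div}\big(\D v\,\nabla v-\frac12\,|\nabla v|^2\,x\big)$.

\begin{lemma}\label{Lem:Split}
Let $g=G'$ be continuous on $[0,\infty)$ and nonnegative on $[k,\infty)$, with $k>0$. If $u\ge0$ solves $\Delta u+g(u)=0$ and $A:=\{u>k\}$, then
\[
\int_A\big[a\,u\,g(u)-d\,G(u)+d\,G(k)\big]\,dx\le C_\Omega\,\|g(u)\,\one_{\Omega\setminus A}\|_*\int_Ag(u)\,dx\;.
\]
\end{lemma}

\begin{proof}
Split $u=v+w$ with
\begin{equation}\label{Split}
v:=T\big(g(u)\,\one_A\big)\;,\quad w:=T\big(g(u)\,\one_{\Omega\setminus A}\big)\;.
\end{equation}
By \eqref{Rel} we have $\int_Ag(u)\,\D v\,dx\le0$. Since $g(u)\ge0$ on $A$, it follows that
\[
\int_Ag(u)\,\D u\,dx\le\|\D w\|_\infty\int_Ag(u)\,dx\;,
\]
and $\|\D w\|_\infty$ is estimated by \eqref{Lin}. The Lipschitz function $G(\max\{u,k\})-G(k)$ vanishes on $\partial\Omega$ and has gradient $\one_A\,g(u)\,\nabla u$. Hence
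\[
\int_Ag(u)\,x\cdot\nabla u\,dx=-\,d\int_A\big[G(u)-G(k)\big]\,dx\;.\qedhere
\]
\end{proof}

In place of \eqref{Sc}, it will be enough to assume that
\begin{equation}\label{Weak}
\liminf_{s\to\infty}\Big(a\,s-d\,\frac{F(s)}{f(s)}\Big)>0\;.
\end{equation}
Under \eqref{Sc} this lower limit is $+\infty$, as one sees by factoring out $s$.

\begin{theorem}\label{Thm:Main}
Let $f$ be locally Lipschitz on $[0,\infty)$, positive for large arguments, and such that \eqref{Sc}, or merely \eqref{Weak}, holds. Then there is $\lambda_0>0$ such that \eqref{ML} has at most one nonnegative solution for each $\lambda\in(0,\lambda_0)$.
\end{theorem}

\begin{proof}
Choose $\delta\in(0,1]$ and $K\ge2$ such that
\[
a\,s\,f(s)-d\,F(s)\ge2\,\delta\,f(s)>0\quad\text{for all }s\ge K\;.
\]
Let $m$ be the maximum of $|f|$ on $[0,K]$, and $L$ the Lipschitz constant of $f$ there.

\emph{Step 1: for small $\lambda$, every nonnegative solution satisfies $u\le K$.} Assume that $\lambda\,C_\Omega\,m\le\delta$ and let $A=\{u>K\}$. Lemma~\ref{Lem:Split} with $g=\lambda\,f$ and $k=K$ gives
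\begin{equation}\label{Key}
\delta\int_Af(u)\,dx+d\,F(K)\,|A|\le0\;.
\end{equation}
If $F(K)\ge0$, in particular if $f\ge0$, the open set $A$ is therefore empty.

If $F(K)<0$, notice that $|w|\le\delta\le1$ in \eqref{Split}, so that $v\ge1$ on $A$. By the symmetry of $T$,
\[
|A|\le\int_Av\,dx=\lambda\int_Af(u)\,T\one_A\,dx\le\lambda\,C_\Omega\int_Af(u)\,dx\;,
\]
and \eqref{Key} again forces $A=\emptyset$ as soon as $\lambda\,C_\Omega\,d\,|F(K)|<\delta$.

\emph{Step 2: contraction.} Two solutions with values in $[0,K]$ satisfy, by \eqref{Lin},
\[
\|u_1-u_2\|_\infty\le\lambda\,C_\Omega\,L\,\|u_1-u_2\|_\infty\;.
\]
They are equal if $\lambda\,C_\Omega\,L<1$.
\end{proof}

Theorem~\ref{Thm:Main} contains \cite[Theorem 3]{DS}. There $f$ is of class $C^2$, satisfies \eqref{Sc}, and a branch of positive minimal solutions is assumed to exist. Minimality is used in the sense that every solution lies above this branch, so that all solutions under consideration are positive. Nonnegativity is also automatic, by the maximum principle, whenever $f\ge0$ on~$\R$. Some condition of this kind is unavoidable, because \eqref{Sc} says nothing about negative arguments: for $d=3$ and $f(s)=1+s^3+s_+^7$, there are negative solutions for all small $\lambda>0$, see \cite{AAB}.

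\medskip\noindent\textbf{Examples.} Let $p_*=(d+2)/(d-2)$.
\begin{enumerate}
\item Condition \eqref{Sc} holds for $e^s$, for $(1+s)^p$ with $p>p_*$, and for the Fermi-Dirac function $\int_0^\infty t^\alpha\,(1+e^{t-s})^{-1}\,dt$ with $\alpha+1>p_*$.
\item The function $f(s)=1+s^{p_*}\log(1+s)$ does not satisfy \eqref{Sc}. It satisfies \eqref{Weak}, because
\[
a\,s\,f(s)-d\,F(s)=(a-d)\,s+a\int_0^s\frac{t^{p_*+1}}{1+t}\,dt\;.
\]
\item The inequality in \eqref{Weak} has to be strict. For $f(s)=1+s^{p_*}$ the limit is $0$, and a rescaling turns \eqref{ML} into $-\Delta U=U^{p_*}+\lambda^{p_*/(p_*-1)}$. For small $\lambda>0$ this equation has two nonnegative solutions \cite{Ta}, which are bounded by \cite{BK}.
\end{enumerate}

\subsection{The non-local bifurcation problem}

Step 1 bounds all solutions at once, so we need not follow $\kappa$ along a branch. The next result contains \cite[Corollary 5]{DS}, where $f(0)>0$ and $f$ is non-decreasing.

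\begin{corollary}\label{Cor:MN}
Let $f$ be as in Theorem~\ref{Thm:Main}, with $\beta:=\inf_{s\ge0}f(s)>0$. Then \eqref{MN} has at most one nonnegative solution if $\kappa>0$ is small enough.
\end{corollary}

\begin{proof}
Such a solution solves \eqref{ML} for some $\lambda\in(0,\kappa/(\beta\,|\Omega|)]$. By Step~1, it takes its values in $[0,K]$ if $\kappa$ is small. For two such solutions, \eqref{Lin} gives
\[
\|u_1-u_2\|_\infty\le\kappa\,\frac{C_\Omega\,L}{\beta\,|\Omega|}\,\Big(1+\frac m\beta\Big)\,\|u_1-u_2\|_\infty\;,
\]
and the factor on the right is less than $1$ for small $\kappa$.
\end{proof}

\section{The additive case}\label{Sec:Add}

As in \cite{DS}, we now take $f$ positive on $(\bar\mu,\infty)$ for some $\bar\mu\in[-\infty,\infty)$, with $f(s)\to0$ as $s\to\bar\mu$. We assume that it is of class $C^1$ on this interval and satisfies \eqref{Sc}, where $F$ may be any primitive that is nonnegative for large arguments. If $\bar\mu$ is finite, we set $f=0$ on $(-\infty,\bar\mu]$. All solutions are then nonnegative. We denote by $C_{\rm P}$ the best constant in Poincar\'e's inequality $\int_\Omega u^2\,dx\le C_{\rm P}\int_\Omega|\nabla u|^2\,dx$ on $H^1_0(\Omega)$.

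\subsection{The local bifurcation problem}

The role of Step 1 is played by the following statement.

\begin{lemma}\label{Lem:Small}
Let $u_n$ solve \eqref{AL} with $\mu=\mu_n\le\mu^*$, for a fixed $\mu^*\in\R$. If $f(u_n+\mu_n)\to0$ in measure, or if $\mu_n\to-\infty$, then $\|u_n\|_\infty\to0$.
\end{lemma}

\begin{proof}
By \eqref{Sc}, we can choose $K>\mu^*$ such that $F(K)\ge0$ and
\[
a\,(s-\mu^*)\,f(s)-d\,F(s)\ge f(s)>0\quad\text{for all }s\ge K\;.
\]
Let $z_n=u_n+\mu_n$, $A_n=\{z_n>K\}$ and $\varepsilon_n=C_\Omega\,\|f(z_n)\,\one_{\Omega\setminus A_n}\|_*$. Lemma~\ref{Lem:Split} with $g=f(\cdot+\mu_n)$ and $k=K-\mu_n$ gives
\[
\big(1+a\,(\mu^*-\mu_n)-\varepsilon_n\big)\int_{A_n}f(z_n)\,dx\le0\;.
\]
Since $f$ is bounded on $(-\infty,K]$, the sequence $(\varepsilon_n)$ is bounded, and it tends to $0$ in the first case. In both cases, the first factor is positive for large $n$. Then $A_n=\emptyset$, and $\|u_n\|_\infty\le\varepsilon_n$ by \eqref{Lin}. In the second case this implies that $z_n\to-\infty$ uniformly, so that $\varepsilon_n\to0$ as well.
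\end{proof}

In \cite[Theorem 7]{DS}, the nonlinearity is tied to the domain by a further condition, imposed for $\mu$ near $\bar\mu$. That condition implies that, for some $\theta\in[0,a/d)$ and all $t\ge0$,
\begin{equation}\label{Cond}
F(\mu+t)-F(\mu)-f(\mu)\,t-\theta\,t\,\big[f(\mu+t)-f(\mu)\big]\le\Big(\frac ad-\theta\Big)\,\frac{t^2}{C_{\rm P}}\;.
\end{equation}
Dividing by $t^2$ and letting $t\to0$, we get $(\frac12-\theta)\,C_{\rm P}\,f'(\mu)\le\frac12-\theta-\frac1d$, whence $C_{\rm P}\,f'(\mu)\le1-\frac2d$. Thus, if \eqref{Cond} holds for all $\mu>\bar\mu$ near $\bar\mu$, with $\theta$ possibly depending on $\mu$, then
\begin{equation}\label{Slope}
f'\le L\quad\text{on }(\bar\mu,s_0)\;,\quad\text{for some }s_0>\bar\mu\text{ and }L\in(0,1/C_{\rm P})\;.
\end{equation}
The first alternative below contains \cite[Theorem 7]{DS}.

\begin{theorem}\label{Thm:AL}
Assume either that \eqref{Cond} holds for all $\mu>\bar\mu$ near $\bar\mu$, or that $\bar\mu=-\infty$ and \eqref{Slope} holds. Then there is $\mu_0>\bar\mu$ such that \eqref{AL} has at most one solution for each $\mu\in(\bar\mu,\mu_0)$.
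\end{theorem}

\begin{proof}
In both cases \eqref{Slope} holds. Two solutions with $u_i+\mu<s_0$ satisfy $\int_\Omega|\nabla(u_1-u_2)|^2\,dx\le L\int_\Omega(u_1-u_2)^2\,dx$ and therefore coincide. So it is enough to show that solutions tend uniformly to $0$ as $\mu\to\bar\mu$. If $\bar\mu=-\infty$, this is Lemma~\ref{Lem:Small}. Otherwise \eqref{Cond} is available, and we have to check that $\rho:=f(u+\mu)$ tends to $0$ in measure.

We use \eqref{Rel}, then \eqref{Cond} with $t=u(x)$, the identity $\int_\Omega u\,\rho\,dx=\int_\Omega|\nabla u|^2\,dx$ and Poincar\'e's inequality, to get
\begin{align*}
\frac12\int_{\partial\Omega}|\nabla u|^2\,(x\cdot\nu)\,d\sigma&=d\int_\Omega\big[F(u+\mu)-F(\mu)\big]\,dx-a\int_\Omega|\nabla u|^2\,dx\\
&\le d\,f(\mu)\int_\Omega u\,dx\;.
\end{align*}
Let $\psi$ be the harmonic function with boundary values $x\cdot\nu\ge0$. It is positive in $\Omega$, because $\int_{\partial\Omega}x\cdot\nu\,d\sigma=d\,|\Omega|$. Moreover $T\one_\Omega\le c\,\psi$ for some $c=c(\Omega)$. Indeed, if $B\subset\Omega$ is a closed ball, then $T\one_\Omega\le c_1\,T\one_B$ by Hopf's lemma, and $T\one_B\le c_2\,\psi$ by the maximum principle. Green's formula gives
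\[
J:=\int_\Omega\rho\,\psi\,dx=\int_{\partial\Omega}|\nabla u|\,(x\cdot\nu)\,d\sigma\;,\quad\int_\Omega u\,dx=\int_\Omega\rho\,T\one_\Omega\,dx\le c\,J\;.
\]
By the Cauchy-Schwarz inequality, $J^2\le2\,d^2\,|\Omega|\,c\,f(\mu)\,J$. Hence $J\to0$ as $\mu\to\bar\mu$, and $\rho\to0$ in measure.
\end{proof}

The use of the Cauchy-Schwarz inequality on the boundary term is borrowed from the non-existence proofs of \cite{DS}, and the comparison with $\psi$ is a variant of the uniform Hopf lemma of \cite{BC}. Neither is needed for the exponential and Fermi-Dirac nonlinearities. For these, $\bar\mu=-\infty$ and $0<f'\le f$, so the second alternative applies and \eqref{Cond} does not have to be verified.

\subsection{The non-local bifurcation problem}

A small mass provides the hypothesis of Lemma~\ref{Lem:Small} directly. We obtain \cite[Theorem 9]{DS} without Condition \eqref{Cond}, and with \eqref{Slope} in place of $\lim_{s\to\bar\mu}f'(s)=0$.

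\begin{theorem}\label{Thm:AN}
Assume that $f$ is increasing on $(\bar\mu,\infty)$ and satisfies \eqref{Slope}. Then \eqref{AN} has at most one solution if $M>0$ is small enough.
\end{theorem}

\begin{proof}
Along any sequence of solutions with $M\to0$, we have $f(u+\mu)\to0$ in $L^1(\Omega)$, and $\limsup\mu\le\bar\mu$ since $f(\mu)\,|\Omega|\le M$. By Lemma~\ref{Lem:Small}, all solutions satisfy $u+\mu<s_0$ when $M$ is small.

Let $(u_1,\mu_1)$ and $(u_2,\mu_2)$ be two of them, with the same mass. The function $r:=f(u_1+\mu_1)-f(u_2+\mu_2)$ has zero integral, and $r^2\le L\,r\,(u_1-u_2+\mu_1-\mu_2)$ by monotonicity and \eqref{Slope}. Since $u_1-u_2=Tr$,
\[
\int_\Omega r^2\,dx\le L\int_\Omega r\,Tr\,dx\le L\,C_{\rm P}\int_\Omega r^2\,dx\;.
\]
Thus $r=0$ and $u_1=u_2$. As $M>0$ and $f$ is increasing, we also get $\mu_1=\mu_2$.
\end{proof}

\section{Concluding remarks}

In all four problems, uniqueness comes from an \emph{a priori} bound followed by a local argument. The geometry of the domain and the growth of $f$ serve only for the bound, which holds as soon as $f$ is continuous. The Lipschitz regularity of $f$ serves only for the local argument. In the multiplicative case, the proof gives an admissible value of $\lambda_0$ in terms of $C_\Omega$, $\delta$ and the restriction of $f$ to $[0,K]$. We have not tried to optimize it, nor to treat the non-star-shaped domains considered in \cite{Scha}.

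\end{document}
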